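\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Uncertainty principles for logarithmic Schr\"odinger equations]{Sharp uncertainty principles for logarithmic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Hardy uncertainty principle for the logarithmic Schr\"odinger equation, in every dimension and for both signs of the nonlinearity: two Gaussian decay rates can occur at two given times if and only if an explicit ordinary differential equation connects them. We also prove a Paley--Wiener theorem for a class of non-Lipschitz nonlinearities. It covers $\pm u|\log|u||^p$ for $0<p\le2$, and the exponent $2$ is optimal. The proofs rest on a maximum principle for localized virial functionals and on an elliptic inequality for the exponential moments of $|u|^2$.
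\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the statement of the main result}

This paper studies how strongly a solution of
\begin{equation}\label{eq}
iu_t+\tfrac12\Delta u=f(|u|^2)u\qquad\text{in }\R^n\times[0,T]
\end{equation}
can be localized at the two times $0$ and $T$, when the nonlinearity is not Lipschitz at $u=0$. The function $f:(0,\infty)\to\R$ is continuous, and $\sqrt r f(r)\to0$ as $r\to0$. Its primitive and its pressure are
\[
F(r)=\int_0^rf(s)\,ds,\qquad P(r)=rf(r)-F(r).
\]
Our structural hypothesis is the one-sided bound
\begin{equation}\label{str}
P(r)\ge-C_0\,r\,(1+|\log r|),
\end{equation}
with $C_0>0$. At times we use its stronger form
\begin{equation}\label{str1}
P(r)\ge-C_0\,r .
\end{equation}
These bounds are needed only on the range of $|u|^2$.

The model case is the logarithmic Schr\"odinger equation
\begin{equation}\label{log}
iu_t+\tfrac12\Delta u=\lambda u\log|u|^2,\qquad\lambda\in\R,
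\end{equation}
for which $P(r)=\lambda r$. Condition \eqref{str1} also holds for the sublinear powers $f(r)=-r^{q/2-1}$, $1<q<2$, whose pressure is positive. The formula $P(r)=r\int_0^1(f(r)-f(sr))\,ds$ shows that \eqref{str} holds for
\begin{equation}\label{logp}
f(r)=\kappa|\log r|^p,\qquad\kappa\in\R,
\end{equation}
when $0<p\le2$.

We recall what is known for regular nonlinearities. By Hardy's theorem \cite{H}, a solution of $iu_t+\frac12\Delta u=0$ which is $O(e^{-|x|^2/(2\alpha^2)})$ at time $0$ and $O(e^{-|x|^2/(2\beta^2)})$ at time $T$ vanishes if $\alpha\beta<T$. Uniqueness under assumptions on the support was proved by Zhang \cite{Z} for the cubic equation on the line, by Bourgain \cite{Bo} for analytic nonlinearities, and by Kenig, Ponce and Vega \cite{KPV1} for sufficiently smooth ones. Escauriaza, Kenig, Ponce and Vega \cite{EKPV1,EKPV2} then extended Hardy's theorem, with the same threshold, to a large class of bounded potentials and to smooth nonlinearities. In a similar setting, Kenig, Ponce and Vega \cite{KPV2} proved a theorem of Paley--Wiener type: a solution that is supported in a half-space at one time and decays exponentially at another is zero. This has recently been extended to electromagnetic potentials in \cite{SWZZ}.

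The weighted estimates in these works are applied to \eqref{eq} by regarding $f(|u|^2)$ as a bounded potential. For \eqref{log} this potential is infinite at the zeros of $u$, and the faster $u$ decays, the faster it grows. The answer itself also changes. Bia\l ynicki-Birula and Mycielski \cite{BBM} observed that \eqref{log} preserves Gaussians; see also Carles and Gallagher \cite{CG}. Indeed, a direct substitution shows that
\begin{equation}\label{gauss}
u(x,t)=\tau^{-n/2}\exp\Big(-\frac{|x|^2}{2\tau^2}+\frac{i\tau'}{2\tau}|x|^2+in\int_0^t\Big(\lambda\log\tau-\frac1{2\tau^2}\Big)ds\Big)
\end{equation}
is a solution whenever $\tau=\tau(t)>0$ solves $\tau''=\tau^{-3}+2\lambda\tau^{-1}$. For $\lambda<0$ one may take $\tau\equiv(2|\lambda|)^{-1/2}$. This solution, the Gausson, violates Hardy's threshold when $T$ is large. More singular nonlinearities even admit compactly supported solutions, see \cite{BD,GST,PSZ}.

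The Cauchy problem and the large time dynamics for \eqref{log} have been studied extensively, see \cite{Ca,CG,CHO,CH,HO}. To our knowledge, however, no uniqueness theorem from two times is available for it. In particular it has not been known whether a nonzero solution can be compactly supported at two different times. We show that it cannot, we find the exact Hardy threshold, and we determine the exponents in \eqref{logp} for which the Paley--Wiener theorem survives.

As in the unique continuation theory for sublinear elliptic and parabolic equations \cite{SW,Ru,BM,AB}, the nonlinear term is integrated by parts through its primitive, so that only the combination $P$ remains. Two further ingredients are needed here. The first is that the translates of a virial functional form a subsolution of a whole family of elliptic operators in two variables. This carries decay from the times $0$ and $T$ to the times between them, with no bound on the potential. The second is an elliptic inequality for $\log\|e^{\mu x_1}u(t)\|_{L^2}$ in the variables $(\mu,t)$, which is an equality for \eqref{gauss}. It refines the logarithmic convexity method of \cite{EKPV1,EKPV2}.

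Decay will be required in one direction only. We measure it by the \emph{Gaussian width}
\[
\sigma(t)=\inf\Big\{s>0:\ \int_{\{x_1>0\}}e^{x_1^2/s^2}|u(x,t)|^2\,dx<\infty\Big\}\in[0,\infty].
\]
Thus $\sigma(t)\le\alpha$ if $u(x,t)=O(e^{-|x|^2/(2\alpha^2)})$, and $\sigma=\tau$ for \eqref{gauss}. Solutions are understood as in Definition \ref{sol}. For \eqref{log} this simply means $u\in C([0,T];H^1(\R^n))$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge1$ and $T>0$.

\medskip
i) Let $\lambda\in\R$ and $\alpha,\beta>0$. Equation \eqref{log} has a solution $u\not\equiv0$ with $\sigma(0)\le\alpha$ and $\sigma(T)\le\beta$ if and only if the problem
\begin{equation}\label{bvp}
\tau''=\frac1{\tau^3}+\frac{2\lambda}{\tau}\quad\text{in }[0,T],\qquad\tau(0)=\alpha,\quad\tau(T)=\beta,
\end{equation}
has a positive solution. Moreover, for every such $u$ there is a solution $\tau$ of \eqref{bvp} with $0<\sigma\le\tau$ in $[0,T]$, and
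\begin{equation}\label{sub}
\sigma''\ge\frac1{\sigma^3}+\frac{2\lambda}{\sigma}\qquad\text{in }\mathcal D'(0,T).
\end{equation}

\medskip
ii) Let $u$ be a solution of \eqref{eq}. Assume either that \eqref{str1} holds, or that \eqref{str} holds and $|x|u(\cdot,0)\in L^2(\R^n)$. If
\[
u(\cdot,0)=0\ \text{ in }\{x_1>0\}\qquad\text{and}\qquad e^{\ve x_1}u(\cdot,T)\in L^2(\R^n)\ \text{ for some }\ve>0,
\]
then $u\equiv0$.
\end{theorem}

Some comments on the statement are in order.

\begin{remark}
When $\lambda=0$, problem \eqref{bvp} is solvable exactly when $\alpha\beta\ge T$, which is Hardy's threshold. In general $\mathcal E=(\tau')^2+\tau^{-2}-4\lambda\log\tau$ is conserved, so solvability is decided by a quadrature. For instance, if $\lambda>0$ and $\alpha=\beta$, it is equivalent to
\[
T\le\max_{0<r<\alpha}\ 2\int_r^\alpha\frac{ds}{\sqrt{r^{-2}-s^{-2}+4\lambda\log(s/r)}},
\]
and the right hand side is strictly smaller than $\alpha^2$.

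If $\lambda<0$, the Gausson shows that all $\alpha,\beta\ge(2|\lambda|)^{-1/2}$ are admissible for every $T$. On the other hand, for fixed $\beta$ and $T$ there is no solution when $\alpha$ is small. Indeed, $(\tau^2)''=2\mathcal E+8\lambda\log\tau+4\lambda\ge4\lambda$, so $\tau$ is bounded above independently of $\alpha\le1$. Since $\mathcal E\to\infty$ as $\alpha\to0$, we would have $(\tau^2)''\to\infty$ uniformly, which is incompatible with that bound.
\end{remark}

\begin{remark}\label{sharp}
The power of the logarithm in \eqref{str} cannot be raised. For \eqref{logp} with $\kappa>0$ and any $p>2$ there are compactly supported standing waves in every dimension. This is an instance of the classical compact support principle \cite{GST,PSZ}, and we include a short proof at the end of Section \ref{s:proof}. Thus for $\kappa>0$ the Paley--Wiener theorem holds for \eqref{logp} if and only if $p\le2$.
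\end{remark}

\begin{remark}
Theorem \ref{main} concerns a single solution. For smooth nonlinearities, \cite{EKPV2,KPV2} also treat the difference of two solutions, which we do not do. Nor do we decide whether Gaussians are the only solutions with the critical pointwise decay when $(\alpha,\beta)$ lies on the boundary of the admissible region. For linear equations the endpoint is known to be sensitive to the potential \cite{EKPV2,FS}.
\end{remark}

For other dynamical uncertainty principles we refer to \cite{CF,EKPV3,FM,J,MSZ} and their bibliographies.

Section \ref{s:prelim} fixes the notation, collects some standard lemmas and states our two main estimates. In Section \ref{s:proof} we prove these estimates and deduce Theorem \ref{main}.

\section{Notations and Preliminaries}\label{s:prelim}

We write $\p_1=\p/\p x_1$, $u(t)=u(\cdot,t)$ and $s^\pm=\max\{\pm s,0\}$. Integrals with no indicated domain or measure are over $\R^n$ with respect to $dx$. We set
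\[
\rho=|u|^2,\qquad j=\Im(\bar u\,\p_1u),\qquad m=\frac{P(\rho)^-}{\rho}.
\]
The functions $f(\rho)u$, $P(\rho)/\rho$ and $m$ are defined to be $0$ where $u=0$.

\begin{definition}\label{sol}
A solution of \eqref{eq} is a function $u\in C([0,T];H^1(\R^n))$ such that $f(\rho)u\in L^2_{loc}(\R^n\times(0,T))$, $P(\rho)\in C([0,T];L^1(\R^n))$, and \eqref{eq} holds in the sense of distributions.
\end{definition}

For \eqref{log} the two conditions on the nonlinear terms are automatic, and every datum in $H^1$ gives rise to a unique global solution \cite[Theorem 1.1]{HO}. For the sublinear powers they hold if in addition $u\in C([0,T];L^q)$.

We begin with the local form of the virial identity \cite{G}. Since $f$ is singular, we give the proof.

\begin{lemma}\label{virial}
Let $u$ be a solution of \eqref{eq}. Let $w=w(x_1)\ge0$ be smooth, with bounded derivatives of orders one to four, and assume $\int w\rho(0)<\infty$. Then $\int w\rho\in C^2[0,T]$, and
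\[
\frac d{dt}\int w\rho=\int w'j,\qquad
\frac{d^2}{dt^2}\int w\rho=\int w''\big(|\p_1u|^2+P(\rho)\big)-\frac14\int w''''\rho .
\]
In particular $\int\rho$ is constant.
\end{lemma}

\begin{proof}
If $iu_t+\frac12\Delta u=g$ and $u,g$ are smooth in $x$, then
\begin{align*}
\rho_t+\dv\Im(\bar u\nabla u)&=2\Im(\bar ug),\\
j_t+\dv\Re(\p_1\bar u\,\nabla u)-\tfrac14\p_1\Delta\rho&=2\Re(\bar g\,\p_1u)-\p_1\Re(\bar ug).
\end{align*}
By mollification in $x$, these identities hold in distributions whenever $u\in C([0,T];H^1)$ and $g\in L^2_{loc}$. Take $g=f(\rho)u$. The first right hand side vanishes. The function $z\mapsto F(|z|^2)$ is $C^1$ on $\mathbb C$, so the chain rule on almost every line gives $2\Re(\bar g\,\p_1u)=\p_1F(\rho)$. Hence the second right hand side equals $-\p_1P(\rho)$.

Now test the two identities with $w\chi(x/R)$ and $w'\chi(x/R)$, where $\chi\in C_0^\infty(\R^n)$ is radially nonincreasing and equals $1$ near the origin. Since $w\le C(1+|x|)$, the terms containing derivatives of $\chi$ tend to $0$ as $R\to\infty$ by dominated convergence. The term $\int w\chi(x/R)\rho$ converges monotonically, and the lemma follows.
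\end{proof}

Condition \eqref{str} will be used only through the next lemma.

\begin{lemma}\label{expint}
Let $u$ be a solution of \eqref{eq}. Assume either \eqref{str1}, or \eqref{str} and $|x|u(0)\in L^2$. Then there is $\delta>0$ such that
\begin{equation}\label{E}
E:=\sup_{0\le t\le T}\int\rho\,e^{\delta m}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
In the first case $m\le C_0$. In the second, let $\theta=1/(n+1)$ and $\delta=\theta/C_0$, so that $\rho e^{\delta m}\le e^\theta(\rho^{1-\theta}+\rho^{1+\theta})$. The integral of $\rho^{1+\theta}$ is bounded by Sobolev's inequality. Testing the equation for $\rho$ with $\min\{|x|,R\}^2$ and letting $R\to\infty$, we find $\|xu(t)\|_{L^2}\le\|xu(0)\|_{L^2}+\int_0^t\|\nabla u\|_{L^2}\,ds$. Finally, H\"older's inequality gives
\[
\int\rho^{1-\theta}\le\Big(\int(1+|x|^2)\rho\Big)^{1-\theta}\Big(\int(1+|x|^2)^{-n}\Big)^{\theta}.\qedhere
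\]
\end{proof}

The bounds on $\int\rho^{1\pm\theta}$ do not use the condition on $P(\rho)$ in Definition \ref{sol}. By interpolation, they show that this condition is automatic for \eqref{logp} as well, provided $|x|u(0)\in L^2$.

For $u\not\equiv0$ and $\mu>0$ we define
\[
H(\mu,t)=\int e^{2\mu x_1}\rho(x,t)\,dx,\qquad\Phi(\mu,t)=\tfrac12\log H(\mu,t).
\]

\begin{lemma}\label{width}
If $u\not\equiv0$, then $\sigma(t)^2=\limsup_{\mu\to\infty}2\mu^{-2}\Phi(\mu,t)$.
\end{lemma}

\begin{proof}
The upper limit is nonnegative because $u(t)\ne0$. It is at most $\sigma(t)^2$ because $2\mu x_1\le s^2\mu^2+(x_1^+)^2/s^2$. Conversely, suppose that $H(\mu,t)\le e^{s^2\mu^2}$ for all large $\mu$. Taking $\mu=y/s^2$, we get $\int_{\{x_1>y\}}\rho\le e^{-y^2/s^2}$ for large $y$. Hence $\sigma(t)\le s$.
\end{proof}

We also need a standard fact from the method of lower solutions, see \cite{DH}.

\begin{lemma}\label{ode}
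Let $\varsigma\in C[0,T]$ be positive and satisfy the inequality \eqref{sub}, with $\varsigma(0)\le\alpha$ and $\varsigma(T)\le\beta$. Then \eqref{bvp} has a solution $\tau\ge\varsigma$.
\end{lemma}

\begin{proof}
Let $G(s)=s^{-3}+2\lambda s^{-1}$. The function $G(\max\{s,\varsigma(t)\})$ is continuous and bounded on $\R\times[0,T]$. By Schauder's theorem there is a solution of $\tau''=G(\max\{\tau,\varsigma\})$ with $\tau(0)=\alpha$ and $\tau(T)=\beta$. On a component of $\{\varsigma>\tau\}$, the function $\varsigma-\tau$ would be positive and convex and would vanish at both ends. Hence this set is empty.
\end{proof}

We can now state the two main estimates. In both of them $u\not\equiv0$ is a solution of \eqref{eq} which satisfies \eqref{E} and $\int x_1^+\rho(0)<\infty$, and
\[
K=4/\delta,\qquad K_0=\tfrac12\log E .
\]
The first estimate takes the place of the persistence lemma of \cite{KPV1}.

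\begin{theorem}\label{pers}
a) Assume \eqref{str1}, and let $H(\mu,0)$ and $H(\mu,T)$ be finite for some $\mu>0$. Then there is a constant $A$ such that
\[
\int_{\{x_1>y\}}\rho(x,t)\,dx\le Ae^{-2\mu y}\qquad\text{for }y\ge0,\ 0\le t\le T .
\]

b) Let $h\in C[0,T]\cap C^2(0,T)$ be positive in $[0,T]$, with $-hh''\ge K$. Assume that $\int e^{x_1/h(t)}\rho(t)<\infty$ for $t=0$ and $t=T$. Then there is a constant $A$ such that
\[
\int_{\{x_1>y\}}\rho(x,t)\,dx\le Ae^{-y/h(t)}\qquad\text{for }y\ge0,\ 0\le t\le T .
\]
\end{theorem}

For $a,b\in\R$ we consider the operator
\[
L_{a,b}\varphi=\frac{\varphi_{tt}}{\mu^2}-2b\,\p_\mu\Big(\frac{\varphi_t}{\mu}\Big)+(a^2+b^2)\varphi_{\mu\mu}.
\]
It is degenerate elliptic and has no term of order zero, so $L_{a,b}\varphi\le0$ at a local maximum of $\varphi$. Since $\Phi$ is not known to be $C^2$, we take a standard nonnegative mollifier $\vartheta_\eta$ supported in $[-\eta,\eta]$ and put
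\[
H^\eta(\mu,t)=\int_\R\vartheta_\eta(t-s)H(\mu,s)\,ds,\qquad\Phi^\eta=\tfrac12\log H^\eta,\qquad\Theta^\eta=\mu\Phi^\eta_\mu-\Phi^\eta+K_0 .
\]

\begin{theorem}\label{ell}
Let $H$ be locally bounded in an open set $\Omega\subset(0,\infty)\times(0,T)$, and let $\Omega'\Subset\Omega$. For small $\eta$ the functions $\Phi^\eta$ are smooth in $\Omega'$, and they converge uniformly there to $\Phi$ as $\eta\to0$. At every point of $\Omega'$ we have $\Phi^\eta_{\mu\mu}\ge0$, $\Theta^\eta\ge0$ and
\begin{equation}\label{ell1}
L_{a,b}\Phi^\eta\ge2a-K\Theta^\eta\qquad\text{for all }a,b\in\R .
\end{equation}
If $P(r)\ge\lambda r$, then also
\begin{equation}\label{ell2}
L_{a,b}\Phi^\eta\ge2a+2\lambda\qquad\text{for all }a,b\in\R .
\end{equation}
\end{theorem}

These inequalities are pointwise, so $a$ and $b$ may be chosen to depend on $(\mu,t)$.

\section{Proof of the main results}\label{s:proof}

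Both estimates come from one functional. Let $k(z)=\pi^{-1/2}e^{-z^2}$ and $w(z)=\int_{-\infty}^z(z-s)k(s)\,ds$, so that $w''=k$. Define
\[
M(y,t)=\int w(x_1-y)\rho(x,t)\,dx .
\]
By Lemma \ref{virial}, $M\in C^2(\R\times[0,T])$. With the weights evaluated at $x_1-y$, we have
\begin{equation}\label{M}
\begin{gathered}
M_t=\int w'j,\qquad M_{ty}=-\int kj,\qquad M_{yy}=\int k\rho,\\
M_{tt}=\int k\big(|\p_1u|^2+P(\rho)\big)-\frac14\int k''\rho .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{pers}]
Let $\zeta=\sqrt k$. Then $\frac14k''=\frac12(\zeta\zeta''+(\zeta')^2)$ and $\zeta\zeta''-(\zeta')^2=-k$. An integration by parts gives $\int|\p_1(\zeta u)|^2=\int k|\p_1u|^2-\int\zeta\zeta''\rho$. It therefore follows from \eqref{M} that, for every $b\in\R$,
\begin{equation}\label{M1}
M_{tt}+2bM_{ty}+\big(b^2+\tfrac12\big)M_{yy}=\int|\p_1(\zeta u)-ib\zeta u|^2+\int kP(\rho)\ge-\int k\rho m .
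\end{equation}

We record three elementary properties of $M$. First, $M(y,t)\ge w(0)\int_{\{x_1>y\}}\rho$, so it is enough to estimate $M$. Second, $w(z)\le C_se^{sz}$ for each $s>0$, so the desired bounds for $M$ hold at $t=0$ and $t=T$. Third,
\begin{equation}\label{M2}
\sup_{0\le t\le T}M(y,t)\le M(y,0)+\int_0^T\!\!\int w'(x_1-y)|j|\,dx\,dt\longrightarrow0\qquad\text{as }y\to\infty .
\end{equation}

We compare $M$ with a positive barrier $B$ in a half-strip $\{y\ge y_0,\ 0\le t\le T\}$. For this we use an operator
\[
\mathcal L=\p_t^2+2b\,\p_t\p_y+(b^2+c)\,\p_y^2,\qquad c=c(y,t)>0,
\]
in which $b=b(y,t)$ is determined by $B_t+bB_y=0$.

For a) take $y_0=0$, $c=\frac12+C_0$, $D>2c\mu^2$ and
\[
B=Ae^{-2\mu y+Dt(T-t)},\qquad b=\frac{D(T-2t)}{2\mu}.
\]
Then $\mathcal LM\ge0$ by \eqref{M1}, while $\mathcal LB=(4c\mu^2-2D)B<0$.

For b) we use the inequality $\delta m\le y/h+e^{\delta m-y/h}$. Since $k\le1$, it gives
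\[
\int k\rho m\le\frac K4\Big(\frac yhM_{yy}+Ee^{-y/h}\Big).
\]
Take $y_0=2K^{-1}\max h$ and
\[
c=\frac12+\frac{Ky}{4h},\qquad B=Ae^{-y/h},\qquad b=\frac{yh'}h .
\]
Then $\mathcal LM\ge-\frac14KEe^{-y/h}$ by \eqref{M1}, while for $y\ge y_0$
\[
\mathcal LB=\frac{yh''+c}{h^2}\,B\le\Big(\frac12-\frac{3Ky}{4h}\Big)\frac B{h^2}\le-\frac B{h^2}.
\]
Here we require $A>\frac14KE\max h^2$.

In both cases $\mathcal L(M-B)>0$ inside the half-strip, so $M-B$ has no interior local maximum. If $A$ is large, then $M\le B$ on the three sides of the half-strip. In view of \eqref{M2}, $M\le B$ throughout. Enlarging the constant, we obtain the stated bounds for all $y\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
The statement is local, so we may assume that $H$ is bounded in an open rectangle $I\times J$. For $\mu\in I$, the bound at a slightly larger value of $\mu$ controls the tails of $e^{2\mu x_1}\rho$ as $x_1\to+\infty$, uniformly in $t\in J$. Since $u\in C([0,T];L^2)$, it follows that $H$ and all its derivatives in $\mu$ are continuous. Hence $\Phi^\eta$ is smooth and converges locally uniformly to $\Phi$. Moreover, by H\"older's inequality and \eqref{E}, the integral $\int e^{2\mu x_1}\rho m$ is bounded in $J$.

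We now transfer \eqref{M} to exponential weights. The functions $w$, $w'$, $k$, $k''$ satisfy
\[
\int_\R e^{2\mu y}w^{(l)}(x_1-y)\,dy=(2\mu)^{l-2}e^{\mu^2}e^{2\mu x_1},\qquad l=0,1,2,4 .
\]
Test the formula for $M_{tt}$ with a nonnegative function in $C_0^\infty(J)$, move both time derivatives to the test function, multiply by $e^{2\mu y}$ and integrate in $y$. All terms other than the one containing $|\p_1u|^2+P(\rho)^+$ are absolutely integrable, and that term is nonnegative. By Tonelli's theorem, $e^{2\mu x_1}(|\p_1u|^2+|P(\rho)|)\in L^1_{loc}(J;L^1(\R^n))$ for every $\mu\in I$. Fubini's theorem then gives, in $\mathcal D'(J)$,
\begin{equation}\label{H}
H_t=2\mu\int e^{2\mu x_1}j,\qquad H_{tt}=4\mu^2\int e^{2\mu x_1}\big(|\p_1u|^2-\mu^2\rho+P(\rho)\big).
\end{equation}

Fix $(\mu,t)$ and set
\[
v(x,s)=\Big(\frac{\vartheta_\eta(t-s)}{H^\eta(\mu,t)}\Big)^{1/2}e^{\mu x_1}u(x,s).
\]
In the rest of this proof, norms and double integrals refer to $L^2(dx\,ds)$ and $dx\,ds$. We have $\|v\|=1$ and $x_1v,\,\p_1v\in L^2$. Put
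\[
x_*=\iint x_1|v|^2,\qquad\xi_*=\Im\iint\bar v\,\p_1v,\qquad\Pi=\iint\frac{P(\rho)}\rho|v|^2,
\]
and
\[
X=(x_1-x_*)v,\qquad Y=-i\p_1v-\xi_*v .
\]
Differentiation in $\mu$ gives $\Phi^\eta_\mu=x_*$ and $\Phi^\eta_{\mu\mu}=2\|X\|^2$. The first formula in \eqref{H} gives $\Phi^\eta_t=\mu\xi_*$. We may differentiate $\xi_*$ in $\mu$ under the integral sign, because the integrability established above holds for all $\mu\in I$. Using also the second formula in \eqref{H} and the identity $\|\p_1v-\mu v\|^2=\|\p_1v\|^2+\mu^2$, we obtain
\[
\p_\mu\Big(\frac{\Phi^\eta_t}\mu\Big)=2\Re\iint Y\bar X,\qquad
\frac{\Phi^\eta_{tt}}{\mu^2}=2\big(\|\p_1v\|^2+\Pi-\xi_*^2\big)=2\|Y\|^2+2\Pi .
\]
As in the proof of Heisenberg's inequality, $\Im\iint Y\bar X=-\frac12\iint(x_1-x_*)\p_1|v|^2=\frac12$. Expanding the square, we arrive at the identity
\begin{equation}\label{id}
L_{a,b}\Phi^\eta=2\|Y-(b+ia)X\|^2+2a+2\Pi .
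\end{equation}
If $P(r)\ge\lambda r$, then $\Pi\ge\lambda$, and \eqref{ell2} follows.

In the general case, Jensen's inequality for the probability measure $|v|^2dx\,ds$ gives
\[
\iint\big(\delta m-2\mu x_1+2\Phi^\eta(\mu,t)\big)|v|^2\le\log\iint\vartheta_\eta(t-s)\,\rho\,e^{\delta m}\le2K_0 .
\]
In other words, $0\le\delta\iint m|v|^2\le2\Theta^\eta$. Hence $2\Pi\ge-2\iint m|v|^2\ge-K\Theta^\eta$, and \eqref{id} yields \eqref{ell1}.
\end{proof}

\begin{remark}
Optimizing \eqref{ell2} in $a$ and $b$ gives the Monge--Amp\`ere type inequality
\[
\Phi^\eta_{\mu\mu}\Big(\frac{\Phi^\eta_{tt}}{\mu^2}-2\lambda\Big)-\Big(\p_\mu\Big(\frac{\Phi^\eta_t}\mu\Big)\Big)^2\ge1 .
\]
For \eqref{log} this is the Robertson--Schr\"odinger uncertainty relation for $v$. For the Gaussians \eqref{gauss} one has $\Phi=\frac12\tau^2\mu^2+\mathrm{const}$, and this function satisfies it with equality.
\end{remark}

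We are now ready for the Hardy theorem.

\begin{proof}[Proof of Theorem \ref{main} i)]
If \eqref{bvp} has a positive solution, then \eqref{gauss} is a solution of \eqref{log} with the required widths. Conversely, let $u\not\equiv0$ solve \eqref{log}, with $\sigma(0)\le\alpha$ and $\sigma(T)\le\beta$. We write $S=\sigma^2$ and argue in three steps.

\medskip
\emph{Step 1: Semiconvexity of $S$.} For every $\mu>0$, both $H(\mu,0)$ and $H(\mu,T)$ are finite. By Theorem \ref{pers} a), $H$ is finite and continuous in $(0,\infty)\times[0,T]$. So Theorem \ref{ell} applies in $(0,\infty)\times(0,T)$. Let
\[
U_\mu(t)=2\mu^{-2}\Phi(\mu,t),\qquad\mu\ge1 .
\]
By \eqref{ell2} with $a=b=0$, the function $U_\mu-2\lambda t^2$ is convex in $[0,T]$. Its values at the endpoints are bounded above uniformly in $\mu$, by Lemma \ref{width}. Since $\{u(t):0\le t\le T\}$ is compact in $L^2$, there is $R$ such that $\int_{\{|x|<R\}}\rho(t)\ge\frac12\int\rho(0)$ for all $t$. Thus $\Phi\ge-R\mu-C$.

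It follows that the functions $U_\mu$ are uniformly bounded in $[0,T]$ and uniformly Lipschitz on compact subsets of $(0,T)$. By Lemma \ref{width}, $S=\limsup_{\mu\to\infty}U_\mu$. Hence $S-2\lambda t^2$ is finite and convex in $[0,T]$.

\medskip
\emph{Step 2: The limit $\mu\to\infty$.} We pass to the limit in \eqref{ell2} by the usual stability argument for viscosity subsolutions, see \cite{CIL}. By Step 1, $S$ has a second order Taylor expansion at almost every $t_0\in(0,T)$. Fix such a point and $\theta>0$, and let
\[
V(t)=S(t_0)+S'(t_0)(t-t_0)+\tfrac12\big(S''(t_0)+\theta\big)(t-t_0)^2,\qquad\varphi(\mu,t)=\tfrac12\mu^2V(t)+(\mu-1)^4 .
\]
On a small closed rectangle $Q$ centered at $(1,t_0)$, the function $\frac12\mu^2S(t)-\varphi$ vanishes at the center and is negative elsewhere.

Choose $N_l\to\infty$ with $U_{N_l}(t_0)\to S(t_0)$. Then choose $\eta_l$ so small that
\[
\Phi_l(\mu,t)=N_l^{-2}\Phi^{\eta_l}(N_l\mu,t)
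\]
differs from $\frac12\mu^2U_{N_l\mu}(t)$ by at most $1/l$ on $Q$. Inequality \eqref{ell2} is invariant under this scaling, so $L_{a,b}\Phi_l\ge2a+2\lambda$ on $Q$.

Let $(\mu_l,t_l)$ be a maximum point of $\Phi_l-\varphi$ on $Q$. Comparison with the center shows that the lower limit of the maxima is nonnegative. If a subsequence of $(\mu_l,t_l)$ converges to $(\mu,t)$, the uniform Lipschitz bound shows that the upper limit of the maxima along it is at most $\frac12\mu^2S(t)-\varphi(\mu,t)$. Consequently $(\mu_l,t_l)\to(1,t_0)$. For large $l$ the maximum is therefore interior, and $L_{a,b}\varphi\ge L_{a,b}\Phi_l\ge2a+2\lambda$ at $(\mu_l,t_l)$. Letting $l\to\infty$ and then $\theta\to0$, we find that at $t_0$
\[
\tfrac12S''-bS'+(a^2+b^2)S\ge2a+2\lambda\qquad\text{for all }a,b\in\R .
\]
Large values of $a$ rule out $S(t_0)=0$. Taking $a=1/S$ and $b=S'/(2S)$, we conclude that
\begin{equation}\label{S}
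\frac12S''\ge\frac1S+\frac{(S')^2}{4S}+2\lambda\qquad\text{a.e. in }(0,T).
\end{equation}

\medskip
\emph{Step 3: Conclusion.} The pointwise second derivative of a convex function is locally integrable, so \eqref{S} gives $1/S\in L^1_{loc}(0,T)$. Since $S$ is locally Lipschitz, it has no zeros in $(0,T)$. In terms of $\sigma=\sqrt S$, inequality \eqref{S} reads $\sigma''\ge\sigma^{-3}+2\lambda\sigma^{-1}$ a.e. The singular part of the measure $\sigma''$ is that of $S''/(2\sigma)$, which is nonnegative. This proves \eqref{sub}.

By Step 1 the limits $\sigma(0+)$ and $\sigma(T-)$ exist, and they do not exceed $\sigma(0)$ and $\sigma(T)$ respectively. Suppose that $\sigma(0+)=0$. Then $\sigma''\ge\frac12\sigma^{-3}$ near $0$. So $\sigma$ is convex near $0$, with $0\le\sigma'\le C$ and $\sigma\le Ct$. The bound on $\sigma'$ forces $\sigma^{-3}$ to be integrable near $0$, which contradicts $\sigma\le Ct$. Hence $\sigma(0+)>0$, and in the same way $\sigma(T-)>0$.

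Lemma \ref{ode}, applied to the continuous extension of $\sigma|_{(0,T)}$, now gives a solution $\tau$ of \eqref{bvp} with $0<\sigma\le\tau$ in $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
Suppose that $u\not\equiv0$. Then $u(0)\ne0$ by conservation of mass. After a translation we may assume that
\begin{equation}\label{edge}
\sup\{x_1:\ x\in\operatorname{supp}u(0)\}=0 .
\end{equation}
By Lemma \ref{expint}, Theorems \ref{pers} and \ref{ell} are at our disposal. We shall show that $\Phi=o(\mu)$ in a region near $t=0$, and that this region is just large enough to contradict \eqref{ell1}.

\medskip
\emph{Step 1: An upper bound for $\Phi$.} Let $\gamma(t)=t\sqrt{\log(eT/t)}$, with $\gamma(0)=0$. Then $\gamma(T)=T$ and
\[
-\gamma\gamma''=\frac12+\frac1{4\log(eT/t)}\ge\frac12 .
\]
Fix $\Gamma>0$ with $\Gamma^2\ge32K$ and $\Gamma T\ge2/\ve$. We claim that there is $C_1>0$ such that
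\begin{equation}\label{up}
\Phi\le C_1\qquad\text{in }\Omega=\{(\mu,t):\ 0<t<T,\ 0<\mu\,\Gamma\gamma(t)<1\}.
\end{equation}

For $\theta>0$ let $h=\theta+\Gamma\gamma$. Then $-hh''\ge16K$ and $4/h(T)\le2\ve$. So Theorem \ref{pers} b) applies to $h/4$ and gives
\[
\int_{\{x_1>y\}}\rho(x,t)\,dx\le A_\theta\,e^{-4y/h(t)} .
\]
It follows that $H$ is locally bounded in $\{0<\mu<2/h(t)\}$, and that $\phi(t)=\Phi(1/h(t),t)$ is continuous in $[0,T]$.

To obtain a bound independent of $\theta$, let $\phi^\eta(t)=\Phi^\eta(1/h(t),t)$. Then $h^2(\phi^\eta)'=h^2\Phi^\eta_t-h'\Phi^\eta_\mu$, and
\begin{align*}
\big(h^2(\phi^\eta)'\big)'&=h^2\Phi^\eta_{tt}-2h'\Phi^\eta_{t\mu}+2hh'\Phi^\eta_t+\Big(\frac{h'}h\Big)^2\Phi^\eta_{\mu\mu}-h''\Phi^\eta_\mu\\
&=L_{0,h'/h}\Phi^\eta-h''\Phi^\eta_\mu .
\end{align*}
Since $\Theta^\eta\ge0$ and $hh''\le-K$, inequality \eqref{ell1} gives
\[
L_{0,h'/h}\Phi^\eta\ge hh''\,\Theta^\eta=h''\Phi^\eta_\mu-hh''(\phi^\eta-K_0).
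\]
The terms containing $\Phi^\eta_\mu$ cancel. Letting $\eta\to0$, we obtain
\begin{equation}\label{phi}
(h^2\phi')'\ge-hh''(\phi-K_0)\qquad\text{in }\mathcal D'(0,T).
\end{equation}
On any interval where $\phi>K_0$, \eqref{phi} says that $\phi$ is a convex function of the variable $\int_0^th^{-2}ds$. Therefore $\phi\le\max\{K_0,\phi(0),\phi(T)\}$.

Next, note that
\begin{equation}\label{mon}
H(\mu,t)\le\int\rho(0)+H(\mu',t)\qquad\text{for }0<\mu\le\mu' .
\end{equation}
By \eqref{edge} we have $e^{2\phi(0)}\le\int\rho(0)$, and by \eqref{mon} we have $e^{2\phi(T)}\le\int\rho(0)+H(\ve,T)$. So $\phi$ is bounded above independently of $\theta$. Every point of $\Omega$ satisfies $\mu\le1/h(t)$ for some $\theta>0$, and one more use of \eqref{mon} proves \eqref{up}.

\medskip
\emph{Step 2: A long thin rectangle.} For large $N$ let
\[
d=\frac{c_1}{\sqrt{\log N}},\qquad c_1=\frac1{9\Gamma},\qquad Q_N=\{(\mu,\nu):\ N\le\mu\le N^2,\ d\le\nu\le2d\}.
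\]
To a point $(\mu,\nu)\in Q_N$ we associate the time $t=\nu/\mu$, so that $d/N^2\le t\le2d/N$. For large $N$ we have $d\le1$, $t<T$ and $\log(eT/t)\le4\log N$. Hence
\[
2\mu\,\Gamma\gamma(t)=2\Gamma\nu\sqrt{\log(eT/t)}\le8\Gamma c_1<1 .
\]
Thus the segments from $(\mu,t)$ to $(2\mu,t)$ lie in a compact subset of $\Omega$.

By \eqref{edge} and continuity in $L^2$, for each $s>0$ there are $t_s,c_s>0$ such that $\int_{\{x_1>-s\}}\rho(t)\ge c_s$ for $0\le t\le t_s$. For these times, $\Phi(\mu,t)\ge-s\mu+\frac12\log c_s$. Together with \eqref{up}, this shows that $\sup_{Q_N}\mu^{-1}|\Phi(\mu,t)|\to0$ as $N\to\infty$. Furthermore, convexity in $\mu$ gives
\[
\Theta^\eta(\mu,t)\le\Phi^\eta(2\mu,t)-2\Phi^\eta(\mu,t)+K_0 .
\]
Using \eqref{up} at $(2\mu,t)$, we can therefore choose $\eta=\eta(N)$ and numbers $\omega_N\to0$ such that
\begin{equation}\label{small}
|\Phi^\eta(\mu,t)|+\Theta^\eta(\mu,t)\le\omega_N\,\mu\qquad\text{on }Q_N .
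\end{equation}

\medskip
\emph{Step 3: Conclusion.} Let $\Psi(\mu,\nu)=\Phi^\eta(\mu,\nu/\mu)$. By the chain rule,
\[
\Psi_{\nu\nu}=\frac{\Phi^\eta_{tt}}{\mu^2},\qquad
\Psi_{\mu\mu}=\Phi^\eta_{\mu\mu}-2t\,\p_\mu\Big(\frac{\Phi^\eta_t}\mu\Big)+t^2\,\frac{\Phi^\eta_{tt}}{\mu^2},
\]
where the derivatives on the right are taken in the variables $(\mu,t)$. Set $\ell=d^2/\mu$, $a=\ell/(t^2+\ell^2)$ and $b=t/(t^2+\ell^2)$. Then
\[
\Psi_{\mu\mu}+\ell^2\Psi_{\nu\nu}=(t^2+\ell^2)L_{a,b}\Phi^\eta\ge2\ell-K(t^2+\ell^2)\Theta^\eta
\]
by \eqref{ell1}. On $Q_N$ we have $t^2+\ell^2\le5d^2/\mu^2$. So for large $N$, \eqref{small} gives
\begin{equation}\label{Psi}
\Psi_{\mu\mu}+\frac{d^4}{\mu^2}\Psi_{\nu\nu}\ge(2-5K\omega_N)\frac{d^2}\mu\ge\frac{d^2}\mu\qquad\text{on }Q_N .
\end{equation}

Fix a nonnegative $\chi\in C_0^\infty(1,2)$ with integral $1$, and let
\[
Z(\mu,\nu)=\frac1d\,\chi\Big(\frac\nu d\Big)\chi\Big(\frac{\log\mu}{\log N}\Big).
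\]
This function is supported in the interior of $Q_N$. Since $d^2=c_1^2/\log N$, it satisfies
\[
|Z_{\mu\mu}|+\frac{d^4}{\mu^2}|Z_{\nu\nu}|\le\frac{C}{\mu^2\,d\,\log N},
\]
with $C$ independent of $N$. Multiply \eqref{Psi} by $Z$, integrate over $Q_N$ with respect to Lebesgue measure, and integrate by parts twice. By \eqref{small},
\[
c_1^2=\iint_{Q_N}\frac{d^2}\mu\,Z\le\iint_{Q_N}\Psi\Big(Z_{\mu\mu}+\frac{d^4}{\mu^2}Z_{\nu\nu}\Big)\le\frac{C\omega_N}{d\,\log N}\iint_{Q_N}\frac1\mu=C\omega_N .
\]
This is impossible for large $N$. Hence $u\equiv0$.
\end{proof}

It remains to verify the optimality claimed in the introduction.

\begin{proof}[Proof of the assertion in Remark \ref{sharp}]
Let $f(r)=\kappa|\log r|^p$ with $\kappa>0$ and $p>2$. Then $F\ge0$, and $F(r)\ge\kappa r|\log r|^p$ for $0<r\le1$. We minimize
\[
\int\Big(\frac12|\nabla\psi|^2+F(\psi^2)\Big)
\]
over real $\psi\in H^1(\R^n)$ with $\|\psi\|_{L^2}=1$. By symmetric decreasing rearrangement, there is a minimizing sequence of nonnegative, radially nonincreasing functions. They are bounded by $C|x|^{-n/2}$. Since $F(r)/r\to\infty$ as $r\to0$, their $L^2$ norms outside large balls are uniformly small. By Rellich's theorem and Fatou's lemma, a subsequence converges in $L^2$ to a minimizer $\psi=\psi(|x|)$.

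Compactly supported variations give $-\frac12\Delta\psi+f(\psi^2)\psi=\omega\psi$ for some $\omega\in\R$. With $W(s)=F(s^2)-\omega s^2$, this reads
\[
\psi''+\frac{n-1}{|x|}\psi'=W'(\psi).
\]
The quantity $\frac12(\psi')^2-W(\psi)$ is nonincreasing in $|x|$, and it tends to $0$ along a sequence of radii tending to infinity. Hence it is nonnegative. For large $|x|$, and as long as $\psi>0$, we thus have $-\psi'\ge c\,\psi|\log\psi|^{p/2}$. Since $p>2$, the function $s^{-1}|\log s|^{-p/2}$ is integrable near $0$, and so $\psi$ vanishes outside a ball. Therefore $e^{-i\omega t}\psi$ is a nonzero, compactly supported solution of \eqref{eq}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} V. Arya \& A. Banerjee, \emph{Strong backward uniqueness for sublinear parabolic equations}, arXiv preprint (2020).

\bibitem{BM} A. Banerjee \& R. Manna, \emph{Space like strong unique continuation for sublinear parabolic equations}, arXiv:1812.10246.

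\bibitem{BD} P. B\'egout \& J. I. D\'iaz, \emph{Localizing estimates of the support of solutions of some nonlinear Schr\"odinger equations -- the stationary case}, arXiv:1012.1729.

\bibitem{BBM} I. Bia\l ynicki-Birula \& J. Mycielski, \emph{Nonlinear wave mechanics}, Ann. Physics \textbf{100} (1976), 62--93.

\bibitem{Bo} J. Bourgain, \emph{On the compactness of the support of solutions of dispersive equations}, Internat. Math. Res. Notices (1997), no. 9, 437--447.

\bibitem{Ca} R. Carles, \emph{Logarithmic Schr\"odinger equation and isothermal fluids}, EMS Surv. Math. Sci. \textbf{9} (2022), 99--134.

\bibitem{CG} R. Carles \& I. Gallagher, \emph{Universal dynamics for the defocusing logarithmic Schr\"odinger equation}, Duke Math. J. \textbf{167} (2018), 1761--1801.

\bibitem{CHO} R. Carles, M. Hayashi \& T. Ozawa, \emph{Low regularity solutions to the logarithmic Schr\"odinger equation}, Pure Appl. Anal. \textbf{6} (2024), 859--871.

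\bibitem{CF} B. Cassano \& L. Fanelli, \emph{Sharp Hardy uncertainty principle and Gaussian profiles of covariant Schr\"odinger evolutions}, arXiv:1307.6428.

\bibitem{CH} T. Cazenave \& A. Haraux, \emph{\'Equations d'\'evolution avec non lin\'earit\'e logarithmique}, Ann. Fac. Sci. Toulouse Math. (5) \textbf{2} (1980), 21--51.

\bibitem{CIL} M. G. Crandall, H. Ishii \& P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DH} C. De Coster \& P. Habets, \emph{Two-point boundary value problems: lower and upper solutions}, Elsevier, Amsterdam, 2006.

\bibitem{EKPV1} L. Escauriaza, C. E. Kenig, G. Ponce \& L. Vega, \emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions}, J. Eur. Math. Soc. \textbf{10} (2008), 883--907.

\bibitem{EKPV2} \bysame, \emph{The sharp Hardy uncertainty principle for Schr\"odinger evolutions}, Duke Math. J. \textbf{155} (2010), 163--187.

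\bibitem{EKPV3} \bysame, \emph{Uniqueness properties of solutions to Schr\"odinger equations}, Bull. Amer. Math. Soc. \textbf{49} (2012), 415--442.

\bibitem{FM} A. Fern\'andez-Bertolin \& E. Malinnikova, \emph{Dynamical versions of Hardy's uncertainty principle: a survey}, Bull. Amer. Math. Soc. \textbf{58} (2021), 357--375.

\bibitem{FS} X.-M. Fu \& T. Sun, \emph{Compactly supported real scalar potentials realizing the Hardy uncertainty endpoint for Schr\"odinger evolutions}, arXiv:2609.20202.

\bibitem{GST} F. Gazzola, J. Serrin \& M. Tang, \emph{Existence of ground states and free boundary problems for quasilinear elliptic operators}, Adv. Differential Equations \textbf{5} (2000), 1--30.

\bibitem{G} R. T. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. \textbf{18} (1977), 1794--1797.

\bibitem{H} G. H. Hardy, \emph{A theorem concerning Fourier transforms}, J. London Math. Soc. \textbf{8} (1933), 227--231.

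\bibitem{HO} M. Hayashi \& T. Ozawa, \emph{The Cauchy problem for the logarithmic Schr\"odinger equation revisited}, arXiv:2309.01695.

\bibitem{J} T. Jensen, \emph{Unique continuation and Hardy's uncertainty principle for hyperbolic Schr\"odinger equations}, arXiv:2510.09202.

\bibitem{KPV1} C. E. Kenig, G. Ponce \& L. Vega, \emph{On unique continuation for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. \textbf{56} (2003), 1247--1262.

\bibitem{KPV2} \bysame, \emph{A theorem of Paley--Wiener type for Schr\"odinger evolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 539--557.

\bibitem{MSZ} C. Miao, Y. Song \& R. Zhou, \emph{Geometric uncertainty principles for Schr\"odinger evolutions on negatively curved manifolds}, arXiv:2605.17233.

\bibitem{PSZ} P. Pucci, J. Serrin \& H. Zou, \emph{A strong maximum principle and a compact support principle for singular elliptic inequalities}, J. Math. Pures Appl. \textbf{78} (1999), 769--789.

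\bibitem{Ru} A. R\"uland, \emph{Unique continuation for sublinear elliptic equations based on Carleman estimates}, J. Differential Equations \textbf{265} (2018), 6009--6035.

\bibitem{SW} N. Soave \& T. Weth, \emph{The unique continuation property of sublinear equations}, SIAM J. Math. Anal. \textbf{50} (2018), 3919--3938.

\bibitem{SWZZ} Y. Song, Y. Wang, J. Zheng \& R. Zhou, \emph{A Paley--Wiener type uniqueness result for the electromagnetic Schr\"odinger equation}, arXiv:2603.26144.

\bibitem{Z} B.-Y. Zhang, \emph{Unique continuation properties of the nonlinear Schr\"odinger equation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{127} (1997), 191--205.

\end{thebibliography}
\end{document}
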